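\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Ex}[Lem]{Example}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\newcommand\C{{\mathbb C}}
\newcommand\cO{{\mathcal O}}
\newcommand\fm{{\mathfrak m}}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\norm[1]{\lVert #1\rVert}
\newcommand\mo{M^{(k)}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Multiplicity operators without division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A bounded holomorphic function of one variable with $k+1$ zeros near
  the origin has small derivatives there up to order $k$. Binyamini
  and Novikov extended this to maps from $\C^n$ to $\C^n$, with their
  multiplicity operators in the role of derivatives. Their proof rests
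  on an effective division theorem.

  We give a short proof by a dimension count and Hadamard's
  inequality. It shows that for a map bounded by $1$ in the unit
  polydisc, a multiplicity operator of order $k$ at the origin is at
  most the sum of the Euclidean norms of any $k+1$ zeros. The constant
  $1$ in this estimate is optimal. The lower bound of Binyamini and
  Novikov for the growth on small spheres follows by Lagrange
  interpolation.
\end{abstract}

\maketitle

\section{Introduction}

In one complex variable, the size of the derivatives of a function at
a point limits the number of its zeros nearby. The reason is that
zeros can be factored out one at a time. Common zeros of several
functions cannot be factored out, and it is not obvious what should
replace the derivatives. Binyamini and Novikov \cite{BN:MultOp}
answered this by introducing the \emph{multiplicity operators}. These
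have since been applied to deformations of Noetherian systems
\cite{BN:Deform} and to point counting for foliations
\cite{B:Foliations}; see also the survey \cite{NY:Rolle}.

The main theorem on these operators, \cite[Theorem~1]{BN:MultOp}, says
that they are small whenever the map has many zeros near the origin.
The only proof known to us in several variables is the original one
(the case $n=1$ is outlined separately in \cite[\S2.2]{BN:Deform}). It
establishes an effective Weierstrass-type division by the map. This
takes a decomposition of jets by Cramer's rule, a weighted norm
selected by a Valiron-type lemma on Newton polygons, and an iteration
that removes the error terms. The purpose of this note is to prove the
theorem without dividing by the map at all. We describe the argument
first in one variable, with pointers to the general statements.

The following notation is used throughout. The closed polydisc of
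radius $r$ about the origin of $\C^n$ is $D^n_r$, and $D^n=D^n_1$. The
Euclidean norm of $z\in\C^n$ is $\abs z$. We write $\cO(D^n)$ for the
functions holomorphic near $D^n$, and $\norm f$ for the maximum of
$\abs f$ on $D^n$. For a map $F=(f_1,\ldots,f_n)\in\cO^n(D^n)$ we put
$\norm F=\max_i\norm{f_i}$ and $\norm{F(z)}=\max_i\abs{f_i(z)}$. Our
theorems remain true if these maxima are replaced by sums, since that
strengthens the hypotheses and weakens the conclusions.

\begin{Thm*}[I]
  Suppose that $f\in\cO(D^1)$ has $\norm f\le1$ and vanishes at
  $z_0,\ldots,z_k$, counted with multiplicities. Then
  \begin{equation*}
    \abs{f^{(k)}(0)}/k!\le\abs{z_0}+\cdots+\abs{z_k}.
  \end{equation*}
\end{Thm*}

To see why, write $f=(x-z_0)\cdots(x-z_k)u$ and regard power series as
vectors in $\ell^2$. Replacing a factor $x-z_j$ by $x$ turns the
vector through an angle whose sine is at most $\abs{z_j}$. After $k+1$
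replacements we reach $x^{k+1}u$, whose $k$-jet vanishes. So the
$k$-jet of $f$ has norm at most $\sum\abs{z_j}$.

In several variables the replacement of factors can be carried out
monomial by monomial (Lemma~\ref{lem:S}). The components of the map
need not factor, but a dimension count gives a combination of the
columns of the multiplicity operator to which the same reasoning
applies, and this suffices. The result is
Theorem~\ref{thm:zeros}. It contains \cite[Theorem~1]{BN:MultOp} with
the constant $C^Z_{n,k}=1/((k+1)\sqrt n)$. For comparison, the constant
in the original proof includes the factor
$7^{-2(k+1)\binom{n+k-1}{k}}$.

\begin{Thm*}[II]
  Suppose that $f\in\cO(D^1)$ has $\norm f\le1$, and let
  $0<r<s=\abs{f^{(k)}(0)}/k!$. Then on some circle $\abs z=\tilde r$
  with $A_{1,k}r<\tilde r<r$ we have
  $\abs{f(z)}\ge B_{1,k}\,s\,\tilde r^k$, where $A_{1,k},B_{1,k}>0$
  depend only on $k$.
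\end{Thm*}

This is a consequence of (I): if $f$ were very small at a point of
each of $k+1$ well-separated circles, a small polynomial correction
would turn these points into zeros. The same deduction works in every
dimension and gives Theorem~\ref{thm:growth}, which is
\cite[Theorem~2]{BN:MultOp} with explicit constants.

Two ideas below come from \cite{BN:MultOp}. One is to play $k$
monomials against the $k+1$ conditions imposed by the zeros. The other
is to subtract a small polynomial from the map so as to create zeros,
as is done along a curve in the proof of \cite[Theorem~3]{BN:MultOp}.
Replacing monomials by products of linear factors is the classical
device of Newton interpolation, and resembles the \emph{distractions}
of commutative algebra \cite{BCR}. Multivariate Newton interpolation,
in the form due to Kergin \cite{Kergin}, is used in \cite{AL,GS} to
handle colliding zeros of random fields. None of the results of these
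papers is needed in our proofs.

\section{Multiplicity operators and the Hardy space}

Fix $n\ge1$ and $k\ge0$, and let $N=\binom{n+k}{k}$. Let $H$ be the
Hilbert space of power series in $x_1,\ldots,x_n$ in which the
monomials form an orthonormal basis, and denote its norm by
$\norm\cdot_2$. By the Cauchy--Schwarz inequality, the elements of $H$
are holomorphic in the open unit polydisc, and each partial derivative
at each point of it is a continuous functional on $H$. By Parseval's
identity, $\norm g_2\le\norm g$ for $g\in\cO(D^n)$.

Let $P$ be the orthogonal projection of $H$ onto the $N$-dimensional
space of polynomials of degree at most $k$, so that $Pg$ is the
$k$-jet of $g$. We write $H^+=\ker P$.

\subsection{The operators as determinants}

For $g_1,\ldots,g_N\in H$ let $[g_1,\ldots,g_N]$ be the determinant
whose columns are the coefficient vectors of $Pg_1,\ldots,Pg_N$.
Hadamard's inequality says that a determinant is bounded by the
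product of the Euclidean norms of its columns. Thus
\begin{equation}\label{eq:hadamard}
  \abs{[g_1,\ldots,g_N]}\le\prod_l\norm{Pg_l}_2\le\prod_l\norm{g_l}_2.
\end{equation}
We need the operators of \cite[\S2.1]{BN:MultOp} only at the origin,
where they take the following form.

\begin{Def}\label{def:mo}
  A \emph{basic multiplicity operator} of order $k$ is given by
  \begin{equation*}
    \mo_0(F)=[g_1,\ldots,g_N],
  \end{equation*}
  where $g_1,\ldots,g_k$ are fixed monomials, and for $l>k$ we have
  $g_l=x^\beta f_i$ with $\beta$ and $i$ depending only on $l$. A
  \emph{multiplicity operator} of order $k$ is a convex combination of
  basic ones.
\end{Def}

In \cite{BN:MultOp} the set $\{g_1,\ldots,g_k\}$ is also required to
be closed under taking divisors. We will not use this.

If $\norm F\le1$ then $\norm{g_l}_2\le1$ for every $l$. Applying
\eqref{eq:hadamard} directly, and then to the changes made in one
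column at a time, we get
\begin{equation}\label{eq:lipschitz}
  \abs{\mo_0(F)}\le1,\qquad
  \abs{\mo_0(F)-\mo_0(F')}\le N\norm{F-F'}
\end{equation}
for every multiplicity operator, whenever $\norm F,\norm{F'}\le1$.

\subsection{Zeros as linear conditions}

For a point $p$ let $R_p=\C[[x-p]]$, let $\fm_p$ be its maximal ideal,
and let $I_p$ be the ideal generated by $f_1,\ldots,f_n$. Then
$\mult_pF=\dim_\C R_p/I_p$, which may be infinite. We say that
$z_0,\ldots,z_k$ are \emph{zeros of $F$ counted with multiplicities}
if each point $p$ in this list occurs $m_p\le\mult_pF$ times.

A polynomial will be called \emph{split} (with respect to
$z_0,\ldots,z_k$) if it has the form $x^\beta\ell_0\cdots\ell_k$,
where $\ell_j$ is an affine function vanishing at $z_j$. The next
lemma is the standard fact that $k+1$ zeros impose at least $k+1$
linear conditions; compare \cite[Lemma~1]{BN:MultOp}.

\begin{Lem}\label{lem:conditions}
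  Let $z_0,\ldots,z_k$ be zeros of $F\in\cO^n(D^n)$ in the open unit
  polydisc, counted with multiplicities. There is a continuous linear
  map $\pi$ on $H$, of finite rank greater than $k$, which vanishes on
  all the functions $x^\beta f_i$ and on all split polynomials.
\end{Lem}

\begin{proof}
  For each $p$ in the list put $A_p=R_p/(I_p+\fm_p^{m_p})$. Then
  $\dim A_p\ge m_p$. This is clear if the ideals $I_p+\fm_p^j$,
  $0\le j\le m_p$, are all distinct. Otherwise
  $\fm_p^j\subset I_p+\fm_p^{j+1}$ for some $j<m_p$, so that
  $\fm_p^j\subset I_p$ by Nakayama's lemma and
  $\dim A_p=\mult_pF\ge m_p$.

  Let $\pi:H\to\bigoplus_pA_p$ be given by Taylor expansion at the
  points $p$. It is continuous, as it involves finitely many
  derivatives. It is onto, as a polynomial can be given arbitrary
  finite jets at finitely many points. Its rank is therefore at least
  $\sum m_p=k+1$. Finally, $x^\beta f_i$ lies in every $I_p$, and a
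  split polynomial lies in every $\fm_p^{m_p}$.
\end{proof}

\subsection{From monomials to split polynomials}

For nonzero $u,v\in H$ let
\begin{equation*}
  \sigma(u,v)=\frac{\dist(u,\C v)}{\norm u_2}
  =\Bigl(1-\frac{\abs{\langle u,v\rangle}^2}
  {\norm u_2^2\,\norm v_2^2}\Bigr)^{1/2}
\end{equation*}
be the sine of the angle between the lines they span. It is symmetric,
and $\sigma(u,w)\le\sigma(u,v)+\sigma(v,w)$. Indeed, take $u$ of norm
$1$, project it orthogonally to $\C v$, and project the result to
$\C w$. The first step moves it by $\sigma(u,v)$ and does not increase
its norm, so the second moves it by at most $\sigma(v,w)$.

\begin{Lem}\label{lem:S}
  Let $z_0,\ldots,z_k\in\C^n$ satisfy $\abs{z_j}<1$. There is a
  bounded invertible operator $S$ on $H$ which sends every monomial of
  degree greater than $k$ to a split polynomial, and satisfies
  \begin{equation}\label{eq:angle}
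    \sigma(h,Sh)\le\abs{z_0}+\cdots+\abs{z_k}
    \qquad\text{for all nonzero }h\in H.
  \end{equation}
\end{Lem}

\begin{proof}
  Write each monomial as a word $x_{i_0}x_{i_1}\cdots x_{i_d}$ with
  $i_0\le i_1\le\cdots\le i_d$, and let
  $z_j=(z_{j,1},\ldots,z_{j,n})$. Let $L_j$ be the linear operator
  that replaces the letter $x_{i_j}$ in position $j$ by the number
  $z_{j,i_j}$, and sends monomials of degree at most $j$ to zero.

  For $h=\sum h_\alpha x^\alpha$, the coefficient of $x^\gamma$ in
  $L_jh$ is a sum of some of the terms $z_{j,i}h_{\gamma+\epsilon_i}$,
  $1\le i\le n$, where $\epsilon_i$ is the $i$-th unit multi-index.
  Each $h_\alpha$ appears in at most one of these sums. The
  Cauchy--Schwarz inequality therefore gives
  $\norm{L_jh}_2\le\abs{z_j}\,\norm h_2$. It follows that $1-L_j$ is
  invertible and that $\sigma(h,h-L_jh)\le\abs{z_j}$. Hence
  \begin{equation*}
    S=(1-L_0)(1-L_1)\cdots(1-L_k)
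  \end{equation*}
  is invertible, and \eqref{eq:angle} follows from the triangle
  inequality for $\sigma$.

  Deleting a letter from a sorted word leaves it sorted and does not
  move the earlier letters. So for $d\ge k$, applying the factors of
  $S$ in turn, beginning with $1-L_k$, we find
  \begin{equation*}
    S(x_{i_0}\cdots x_{i_d})=
    (x_{i_0}-z_{0,i_0})\cdots(x_{i_k}-z_{k,i_k})\,
    x_{i_{k+1}}\cdots x_{i_d},
  \end{equation*}
  which is split.
\end{proof}

\section{Zeros and growth near the origin}

\subsection{The bound in terms of zeros}

\begin{Thm}\label{thm:zeros}
  Let $F\in\cO^n(D^n)$ satisfy $\norm F\le1$, and let
  $z_0,\ldots,z_k\in D^n$ be zeros of $F$ counted with multiplicities.
  Then every multiplicity operator of order $k$ satisfies
  \begin{equation}\label{eq:main}
    \abs{\mo_0(F)}\le\abs{z_0}+\cdots+\abs{z_k}.
  \end{equation}
  In particular, if $F$ has $k+1$ zeros in $D^n_r$, counted with
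  multiplicities, then $C^Z_{n,k}\abs{\mo_0(F)}\le r$ with
  $C^Z_{n,k}=1/((k+1)\sqrt n)$.
\end{Thm}

\begin{proof}
  By convexity we may take a basic operator,
  $\mo_0(F)=[g_1,\ldots,g_N]$. We may assume that this determinant is
  nonzero, so that $g_1,\ldots,g_N$ span a space $G$ of dimension $N$.
  Since $\abs{\mo_0(F)}\le1$, we may also assume that
  $\delta=\sum\abs{z_j}<1$. Let $\pi$ and $S$ be as in
  Lemmas~\ref{lem:conditions} and~\ref{lem:S}.

  The map $\pi$ vanishes on $g_{k+1},\ldots,g_N$. It vanishes on
  $Sx^\alpha$ for every monomial $x^\alpha\in H^+$, and hence on
  $SH^+$ by continuity. Thus $\pi(G+SH^+)$ is spanned by
  $\pi g_1,\ldots,\pi g_k$. As $\pi$ has rank greater than $k$, we
  conclude that $G+SH^+\ne H$. But $S$ is invertible, so $SH^+$ has
  codimension $N=\dim G$. Therefore $G\cap SH^+$ contains a unit
  vector $e_1=Sh$, with $h\in H^+$. By \eqref{eq:angle},
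  \begin{equation*}
    \norm{Pe_1}_2=\dist(e_1,H^+)\le\sigma(e_1,h)\le\delta.
  \end{equation*}

  Extend $e_1$ to an orthonormal basis $e_1,\ldots,e_N$ of $G$, and
  let $T$ be the matrix of $g_1,\ldots,g_N$ in this basis. Its columns
  have norms $\norm{g_l}_2\le1$, so $\abs{\det T}\le1$. Now
  \eqref{eq:hadamard} gives
  \begin{equation*}
    \abs{[g_1,\ldots,g_N]}=\abs{\det T}\cdot\abs{[e_1,\ldots,e_N]}
    \le\norm{Pe_1}_2\le\delta.
  \end{equation*}
  The last assertion follows because $\abs z\le\sqrt n\,r$ on $D^n_r$.
\end{proof}

\begin{Ex}
  Let $0<r<1$ and $F=(b(x_1),x_2,\ldots,x_n)$, where
  $b(t)=\bigl(\frac{t+r}{1+rt}\bigr)^{k+1}$. Then $\norm F=1$, and
  $(-r,0,\ldots,0)$ is a zero of multiplicity $k+1$. Take as columns
  $1,x_1,\ldots,x_1^{k-1}$, then $f_1$, and then the monomials of
  degree at most $k$ divisible by one of $f_2,\ldots,f_n$. Up to sign,
  the determinant is the coefficient of $t^k$ in $b$, which is
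  $(k+1)r+O(r^2)$ as $r\to0$. So for no $n$ and $k$ can the right-hand
  side of \eqref{eq:main} be multiplied by a constant less than $1$.
\end{Ex}

\subsection{The lower bound on spheres}

\begin{Thm}\label{thm:growth}
  Let $F\in\cO^n(D^n)$ satisfy $\norm F\le1$, let $\mo$ be a
  multiplicity operator of order $k$, and let
  $0<r<s=\abs{\mo_0(F)}$. Then there is a radius $\tilde r$ with
  $A_{n,k}r<\tilde r<r$ such that
  \begin{equation*}
    \norm{F(z)}\ge B_{n,k}\,s\,\tilde r^k
    \qquad\text{whenever }\abs z=\tilde r,
  \end{equation*}
  where $A_{n,k}=(k+2)^{-2}$ and $B_{n,k}=(4N)^{-1}(4e\sqrt n)^{-k}$.
\end{Thm}

\begin{proof}
  Note that $r<1$ by \eqref{eq:lipschitz}. Put $\rho=r/((k+1)(k+2))$.
  For $j=0,\ldots,k$ let $z_j$ minimize $\norm{F(z)}$ on the sphere
  $\abs z=(j+1)\rho$. Then $\sum\abs{z_j}=r/2$ and
  $\abs{z_j-z_i}\ge\abs{j-i}\rho$. Let $\mu$ be the largest of the
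  numbers $\norm{F(z_j)}$, and let $\tilde r$ be the radius of a
  sphere on which it occurs. Then $A_{n,k}r<\tilde r<r$, and
  $\norm{F(z)}\ge\mu$ for $\abs z=\tilde r$. It remains to bound $\mu$
  from below.

  The polynomial map
  \begin{equation*}
    E(x)=\sum_{j=0}^kF(z_j)\prod_{i\ne j}
    \frac{\langle x-z_i,\,z_j-z_i\rangle}{\abs{z_j-z_i}^2},
  \end{equation*}
  where the Hermitian product is linear in its first argument, agrees
  with $F$ at every $z_j$. Since $\abs{x-z_i}\le2\sqrt n$ on $D^n$,
  \begin{equation*}
    \norm E\le\mu\sum_{j=0}^k\frac{(2\sqrt n/\rho)^k}{j!\,(k-j)!}
    =\frac{\mu\,(4\sqrt n)^k}{k!\,\rho^k}=:\eta.
  \end{equation*}
  The map $F'=(F-E)/(1+\eta)$ vanishes at the distinct points
  $z_0,\ldots,z_k$, and satisfies $\norm{F'}\le1$ and
  $\norm{F-F'}\le2\eta$. By \eqref{eq:lipschitz} and
  Theorem~\ref{thm:zeros},
  \begin{equation*}
    s\le\abs{\mo_0(F')}+2N\eta\le r/2+2N\eta,
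  \end{equation*}
  and so $\eta\ge s/(4N)$. Finally
  $k!\,\rho^k\ge e^{-k}((k+1)\rho)^k\ge e^{-k}\tilde r^k$, which gives
  $\mu\ge B_{n,k}\,s\,\tilde r^k$.
\end{proof}

\subsection{Concluding remarks}

The proof of Theorem~\ref{thm:zeros} uses the bound on $F$ only
through $\norm{f_i}_2\le1$. It does not require the zeros to be
isolated, or the number of equations to equal the number of variables.

We have bypassed the division theorem of \cite[\S2.3]{BN:MultOp}, and
have not reproved it. That theorem produces quotients and remainders
with bounded norms, which is more than the counting of zeros requires.
The results of \cite[\S4]{BN:MultOp} on orders along curves and on
integral closures are independent of it, and their proofs are already
short.

\end{document}
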